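\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate,1]{label={\rm(\arabic*)},itemsep=0pt}
\usepackage[a4paper]{geometry}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\cB}{\mathcal B}
\newcommand{\CF}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cW}{\mathcal W}
\newcommand{\tv}[1]{[\![#1]\!]}
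\newcommand{\ov}{\overline}
\DeclareMathOperator{\Val}{Val}
\DeclareMathOperator{\Lim}{Lim}
\DeclareMathOperator{\Fin}{Fin}
\DeclareMathOperator{\st}{st}

\title{Defining integers in pure rings of continuous definable functions,
and decidability over $o$-minimal curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Let $\CF(X)$ be the ring of continuous definable functions on a set $X$
definable in an expansion $\cK$ of an ordered or valued field. Darni\`ere and
Tressl interpreted $\ZZ$ in an expansion of $\CF(X)$, under a finiteness
hypothesis on $\cK$ and a branching hypothesis on $X$. We show that the pure
ring suffices, under weaker hypotheses, and that it interprets the whole weak
second order structure of the field. For undecidability no hypothesis on $\cK$
is needed. When $\cK$ is $o$-minimal we obtain exact criteria: $\CF(X)$
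interprets $\ZZ$ if $\dim X\geq2$ and is decidable otherwise, and its integer
valued functions form a definable set if and only if $X$ has local dimension
$\geq2$ everywhere. In particular the ring of continuous semi-algebraic
functions $\RR\to\RR$ is decidable.
\end{abstract}

\tableofcontents

\section{Introduction}

We study when a ring of continuous definable functions, with no additional
structure, interprets arithmetic. For $o$-minimal fields we answer the question
completely. We first discuss the background informally, and then state the
results.

Let $\cK$ be an expansion of an ordered field or of a non-trivially valued
field $K$, and write $\cO$ for the interval $[-1,1]$ or the valuation ring
respectively. For a non-empty definable $X\subseteq K^m$, the continuous
definable functions $X\to K$ form a ring $\CF(X)$. Those with values in a given
set $\Lambda\subseteq K$ form a subset $\CF(X,\Lambda)$. Decision problems for
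rings of arbitrary continuous functions go back to Cherlin \cite{Ch}, and for
lattices of closed sets to Grzegorczyk \cite{Gr}; see also \cite{Tr}.

The definable setting was treated by Darni\`ere and Tressl \cite{DT}. They add
to the ring a predicate for $\cB=\CF(X,\cO)$ and assume condition (BFin) below.
Their Theorem~A says that if $X$ has ``arbitrarily many germs'' at $p$ and
$0<|\tau|<1$, then $(\CF(X),\cB)$ defines the condition $f(p)\in\tau^\ZZ$, and
also $f(p)\in\ZZ$ in the ordered case, and that it interprets $\ZZ$. Their
Theorem~B defines $\CF(X,\tau^\ZZ)$, and $\CF(X,\ZZ)$ in the ordered case, when
$\cK$ also has a good dimension theory and $X$ has pure dimension $\geq2$. They
can omit $\cB$ when $\cO$ is definable in the pure field, which is never so for
algebraically closed $K$.

This leaves three questions: whether $\cB$ is needed, whether (BFin) is needed,
and what happens on $o$-minimal curves, where no point has arbitrarily many
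germs. On the last question, the closest work we know is that of Palomino
Piepenborn \cite{Pa}. He proves completeness and decidability for the theories
of the fibre products of real closed valuation rings which occur as rings of
\emph{germs} at a point of a curve. The lattice of closed definable subsets of a
line is studied in \cite{Tr,Li} through weak monadic second order logic, and
modules over the ring of a curve are studied in \cite{Ph}. To our knowledge,
decidability of the ring itself was open even for semi-algebraic functions on
$[0,1]$.

\medskip\noindent
\textbf{Hypotheses and precise statements.}

\medskip\noindent
We say that $\cK$ satisfies \textbf{(Std)} if \emph{at least one} of the
following holds.
\begin{description}[itemsep=0pt]
\item[(BFin)] No infinite definable subset of $K$ is closed, bounded and discrete.
\item[(Nil)] There is $\tau\in K^\times$ with $\tau^n\to0$ as $n\to\infty$ in $\NN$.
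\item[(UFin)] In each definable family of subsets of $K$, the finite members
  have bounded size.
\item[(NTP$_2$)] The theory of $\cK$ does not have the tree property of the
  second kind. This includes all NIP theories.
\end{description}
Condition (Nil) holds in \emph{every} expansion of an archimedean ordered field
or of a valued field of rank one. For instance, the valued field $\CC((t))$
with a predicate for $\CC$ satisfies (Nil) but not (BFin).

Let $\CF_p(X)$ be the ring of germs at $p\in X$. We say that $p$ has
\emph{infinite rank} if $\CF_p(X)$ contains arbitrarily large finite sets of
non-zero elements with pairwise product zero. Points with arbitrarily many germs
have infinite rank (Lemma~\ref{le:rank}). Let $\cW(K)$ be the \emph{weak second
order structure} of $K$: the pure field $K$ together with, for each $n$, a sort
for the finite subsets of $K^n$ and the membership relation.

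\begin{main}\label{A}
Let $p\in X$ have infinite rank.
\begin{enumerate}
\item The pure rings $\CF_p(X)$ and $\CF(X)$ are undecidable, whatever $\cK$ is.
\item If $\cK$ satisfies {\rm(Std)}, then the pure ring $\CF_p(X)$ interprets
  $\cW(K)$ without parameters. The pure ring $\CF(X)$ then interprets $\ZZ$,
  and it defines $\{f: f(p)\in\Lambda\}$ for every $\Lambda\subseteq K$
  definable in $\cW(K)$.
\end{enumerate}
\end{main}

One may take for $\Lambda$ any $\tau^\ZZ$, any $\tau\ZZ$, or any finitely
generated subring of $K$. Part (2) becomes false if (Std) is simply deleted,
even with $\cB$ in the language (Remark~\ref{re:needed}). The global version is
as follows.

\begin{main}\label{B}
Suppose that $\cK$ satisfies {\rm(Std)} and that $\Lambda\subseteq K$ is
definable in $\cW(K)$. Then $\CF(X,\Lambda)$ is definable in the pure ring
$\CF(X)$ in each of the following cases.
\begin{enumerate}
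\item All points of $X$ have infinite rank.
\item The points of infinite rank are dense in $X$, and $\Lambda$ is a closed
  subset of $K$ or of $K^\times$.
\end{enumerate}
\end{main}

Theorems~\ref{A} and~\ref{B} contain Theorems~A and~B of \cite{DT}; see
Remark~\ref{re:compare}. They are proved in
Sections~\ref{se:germs}--\ref{se:finite}. We take from \cite{DT} the idea of
coding subsets of $K$ by limit values of quotients $f/g$, and that of looking
for finite pieces of $\tau^\ZZ$ among these sets. The new ingredient is an
induction axiom. It is written in the language of rings, but it forces
discreteness in a topology which that language does not mention.

Our third result shows that for $o$-minimal fields nothing more can be obtained.
Here $\dim(X,p)$ is the local dimension of $X$ at $p$.

\begin{main}\label{C}
Let $\cK$ be an $o$-minimal expansion of an ordered field.
\begin{enumerate}
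\item If $\dim X\geq2$, then $\CF(X)$ interprets $\ZZ$. If $\dim X\leq1$, then
  $\CF(X)$ has a decidable theory and does not interpret $\ZZ$, even with
  parameters.
\item For $p\in X$, the set $\{f:f(p)\in\ZZ\}$ is definable in $\CF(X)$ if and
  only if $\dim(X,p)\geq2$.
\item $\CF(X,\ZZ)$ is definable in $\CF(X)$ if and only if $\dim(X,p)\geq2$ for
  all $p\in X$.
\end{enumerate}
Items {\rm(2)} and {\rm(3)} also hold with $\tau^\ZZ$ in place of $\ZZ$, for
$0<|\tau|<1$.
\end{main}

The first assertion of (1) is due to \cite{DT}, as is the ``if'' part of (3).
The decidability assertion does not require $\cK$ to be decidable, or its
language to be countable. It is proved in Sections~\ref{se:stalks}
and~\ref{se:curves} by a reduction in the style of Feferman and Vaught
\cite{FV}. The classical sheaf version of their theorem \cite{Co} glues local
witnesses along clopen sets, which an interval lacks. We glue them instead by
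convex combinations inside the cells of a cylindrical decomposition. We make no
claim about valued fields when all points of $X$ have finite rank.

\section{Topological set up and the rank of a point}

``Definable'' allows parameters. We write $|x|$ for the absolute value in the
ordered case and for the valuation, in multiplicative notation, in the valued
case. Put $\|x\|=\max_i|x_i|$. For $c\in K^n$ and $r\in K^\times$, the
\textbf{ball} $B(c,r)$ is $\{x:\|x-c\|<|r|\}$. A bar denotes closure.

There is $\nu\in\CF(K^m)$ with $|\nu(x)|=\|x\|$: take $\|x\|$ in the ordered
case, and the first coordinate of largest absolute value in the valued case.

A \textbf{cozero set} of $K^n$ is a set $W=\{w\neq0\}$ with $w\in\CF(K^n,\cO)$.
Let $\beta(x)=\max(0,1-|x|)$ in the ordered case, and let $\beta$ be the
indicator function of $B(0,1)$ in the valued case. The function
$\prod_i\beta((x_i-c_i)/r)$ shows that balls are cozero sets. A disjoint union
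of two cozero sets is again one. Given $w$ and $W$ as above, $f\in\CF(X)^n$ and
$g\in\CF(X)$, put
\[
 e_w=g\cdot w(f/g)\ \text{ on }\{g\neq0\},\qquad e_w=0\ \text{ on }\{g=0\}.
\]
Since $|e_w|\leq|g|$ we have $e_w\in\CF(X)$, and
\begin{equation}\label{eq:ew}
 \{e_w\neq0\}=\{x: g(x)\neq0\text{ and }f(x)/g(x)\in W\}.
\end{equation}

Let $\CF_p(X)$ be the ring of germs at $p$ of continuous definable functions on
neighborhoods of $p$ in $X$. It is a reduced local ring, and evaluation at $p$
identifies its residue field with $K$. The map $\CF(X)\to\CF_p(X)$ is onto. To
see this, multiply a representative by $\max(0,\min(1,2-\|x-p\|/r))$ with $r>0$
small in the ordered case, or by the indicator function of a small ball in the
valued case.

\begin{definition}
The \textbf{rank} of $p$ in $X$ is the supremum of all $k$ for which there are
non-zero $g_1,\dots,g_k\in\CF_p(X)$ with $g_ig_j=0$ whenever $i\neq j$.
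\end{definition}

This is the definable analogue of the rank used in \cite{HLMW}. It is invariant
under local definable homeomorphisms.

\begin{lemma}\label{le:rank}
The point $p\in X$ has infinite rank in each of the following cases.
\begin{enumerate}
\item $X$ has arbitrarily many germs at $p$ in the sense of
  {\rm\cite[Definition 2.1]{DT}}.
\item $X$ is open in $K^m$ and $m\geq2$.
\item $\cK$ is $o$-minimal and $\dim(X,p)\geq2$.
\item The point $p$ is not isolated, $K$ has a valuation $v$ whose value group
  $\Gamma$ is a $\ZZ$-group, and $v(S)$ is definable in the ordered group
  $\Gamma$ for every definable $S\subseteq K^\times$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For each $k\geq2$ that definition provides a definable neighborhood $U$ of
$p$ and a continuous definable map $\delta:U\setminus\{p\}\to K^k$ which takes
each standard basis vector as a value arbitrarily close to $p$. Choose disjoint
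balls $\{w_i\neq0\}$ around these vectors. Take $g_i(x)=\nu(x-p)w_i(\delta(x))$
and $g_i(p)=0$.

(2) We may assume $p=0$. Take $g_i=x_1w_i(x_2/x_1)$, extended by $0$, where the
sets $\{w_i\neq0\}$ are disjoint balls of $K$.

(3) Triangulate $X$ with $p$ as a vertex \cite[Chapter 8]{vdD}. Then $p$ is a
vertex of an open simplex of dimension $\geq2$ contained in $X$. Let $x_1,x_2$
be affine functions extending the barycentric coordinates of two of its other
vertices. Use the functions of (2), with balls contained in $(0,+\infty)$.

(4) We argue as in \cite[Proposition 6.5]{DT}. The set of all $v(\nu(x-p))$,
for $x\in X\setminus\{p\}$, is definable in $\Gamma$ and unbounded above. Hence
it contains all large elements of some coset $a+N\Gamma$ with $N\geq1$. For
$1\leq i\leq k$ let $g_i(x)$ be $\nu(x-p)$ if this element has valuation in
$a+iN+kN\Gamma$, and $0$ otherwise.
\end{proof}

\begin{remark}\label{re:W}
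We recall some standard facts about $\cW(K)$. As $K$ is infinite, its finite
subsets modulo bijection give an interpretation of $(\NN,+,\times)$, and hence
of the ring $\ZZ$. An element $x$ lies in $\ZZ[a_1,\dots,a_r]$ if and only if it
belongs to a finite linearly ordered set in which each member is $1$, some
$a_i$, or a difference or product of earlier members. So this subring is
definable in $\cW(K)$, and in the same way so are $\tau\ZZ$ and $\tau^\ZZ$. If
$\tau\in K^\times$ has infinite order and $k\geq0$, the smallest set $S\ni1$
with $\tau(S\setminus\{\tau^k\})\subseteq S$ has $k+1$ elements. Hence the
bijection $k\mapsto\tau^k$ is definable too, and so is the ring structure it
puts on $\tau^\ZZ$.
\end{remark}

\section{Definability of points and germs}\label{se:germs}

The next lemma is essentially in \cite[Sections 3 and 4]{DT}. We give a short
proof, which also covers algebraically closed fields of characteristic $2$.
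Write $f\perp g$ for the formula $\exists a,b\,(af+bg=1)$, and $f\sqsubseteq g$
for $\forall h\,(g\perp h\to f\perp h)$.

\begin{lemma}\label{le:points}
Let $f,g,u\in\CF(X)$.
\begin{enumerate}
\item $f\perp g$ if and only if $f$ and $g$ have no common zero.
\item $f\sqsubseteq g$ if and only if $\{f=0\}\subseteq\{g=0\}$.
\item $u$ has exactly one zero if and only if $u$ is not a unit and
  $\forall h\,(u\sqsubseteq h\vee u\perp h)$.
\item If $\{u=0\}=\{p\}$, then $f$ vanishes near $p$ if and only if
  $\exists h\,(u\perp h\wedge hf=0)$.
\end{enumerate}
Hence the rings $\CF_p(X)$ are uniformly interpretable in the pure ring
$\CF(X)$, with a parameter $u$ ranging over a $0$-definable set.
\end{lemma}

\begin{proof}
(1) One direction is trivial. Suppose there is no common zero. In the ordered
case $f^2+g^2$ is a unit. In the valued case the set $\{|f|\geq|g|\}$ is clopen,
and if $e$ is its indicator function then $ef+(1-e)g$ is a unit.

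(2) The inclusion implies $f\sqsubseteq g$ by (1). If $f(x)=0\neq g(x)$, then
$h=g-g(x)$ refutes $f\sqsubseteq g$.

(3) This follows from (1) and (2), because $\CF(X)$ contains the constants and
separates points.

(4) If $f$ vanishes on $B(p,r)\cap X$, take $h$ with $\{h\neq0\}=B(p,r)\cap X$.
The converse follows from (1) and continuity.

Finally, each $p\in X$ is the only zero of $\nu(x-p)$.
\end{proof}

\section{Basic properties of value sets}

Fix $p\in X$ and put $A=\CF_p(X)$.

\begin{definition}
The \textbf{value set} of a pair $(f,g)\in A^n\times A$ is
\[
 \Val(f,g)=\{h(p): h\in A^n\text{ and }\exists e\in A\ (eg\neq0\wedge ef=egh)\}.
\]
The pair is \textbf{full} if $\Val(ef,eg)\neq\emptyset$ for every $e\in A$ with
$eg\neq0$. Let $\cF_n$ be the family of value sets of full pairs.
\end{definition}

Thus $\cF_n$ is a family of subsets of the $n$-th power of the residue field,
defined in the pure ring $A$ by formulas which depend only on $n$. Note that
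$\Val(ef,eg)\subseteq\Val(f,g)$ for all $e$, and that $(ef,eg)$ is full whenever
$(f,g)$ is.

There is no evident reason for a value set to be definable in $\cK$. We
therefore compare it with the set $\Lim(f,g)$ of all $l\in K^n$ such that
$(p,l)$ lies in the closure of the graph of $f/g$ over $\{g\neq0\}$. This set
is closed and definable in $\cK$.

\begin{lemma}\label{le:val}
Let $T\in\cF_n$.
\begin{enumerate}
\item For every cozero set $W\subseteq K^n$ there is $T'\in\cF_n$ with
  $T\cap W\subseteq T'\subseteq T\cap\ov W$.
\item $\ov T$ is definable in $\cK$.
\item If $T$ has at least $k$ elements, then $p$ has rank at least $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $T=\Val(f,g)$ with $(f,g)$ full. If $eg\neq0$ and $ef=egh$, then $f/g=h$
at points arbitrarily close to $p$. So $\Val(f,g)\subseteq\Lim(f,g)$, and the
same holds for any pair.

(1) Let $W=\{w\neq0\}$ and put $T'=\Val(e_wf,e_wg)\in\cF_n$. Then
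$T'\subseteq T$, and $T'\subseteq\Lim(e_wf,e_wg)\subseteq\ov W$ by
\eqref{eq:ew}. Let $h(p)\in T\cap W$, with witness $e$. At all points near $p$
where $eg\neq0$ we have $f/g=h\in W$, and hence $e_w\neq0$. So $ee_wg\neq0$ in
$A$, and $e$ witnesses $h(p)\in T'$.

(2) Let $l\in\Lim(f,g)$ and let $W$ be a ball around $l$. Then $e_wg\neq0$ in
$A$ by \eqref{eq:ew}. By fullness the set $T'$ constructed above is non-empty,
so $T$ meets $\ov W$. As $W$ is arbitrarily small, $l\in\ov T$. Hence
$\ov T=\Lim(f,g)$.

(3) Choose disjoint balls $\{w_i\neq0\}$ around $k$ elements of $T$. By
\eqref{eq:ew} the germs $e_{w_i}$ are non-zero and have pairwise product zero.
\end{proof}

\begin{lemma}\label{le:allfinite}
If $p$ has infinite rank, then $\cF_n$ contains every finite subset of $K^n$.
\end{lemma}

\begin{proof}
The pair $(0,0)$ gives the empty set. Given $l_1,\dots,l_k\in K^n$, take
non-zero $g_1,\dots,g_k\in A$ with pairwise product zero. Put $g=\sum g_i$ and
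$f=\sum l_ig_i$. Near $p$ the quotient $f/g$ takes only the values $l_i$, so
$\Val(f,g)\subseteq\{l_1,\dots,l_k\}$. Equality holds because $g_if=g_igl_i$ and
$g_ig=g_i^2\neq0$. If $eg\neq0$, then $eg_i\neq0$ for some $i$. As $A$ is
reduced, $g_ieg=eg_i^2\neq0$, so $g_i$ witnesses $l_i\in\Val(ef,eg)$. Thus
$(f,g)$ is full.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}(1)]
We use the inseparability form of Trakhtenbrot's theorem (see \cite{ELTT}): in
the language of one binary relation, no recursive set of sentences contains all
valid sentences and consists of sentences true in all finite structures.

Let $\Sigma_p$ be the set of sentences true in $(T,R\cap T^2)$ for all non-empty
$T\in\cF_1$ and all $R\in\cF_2$. It contains the valid sentences, and by
Lemma~\ref{le:allfinite} its members hold in all finite structures. So it is not
recursive, and it reduces to the theory of $\CF_p(X)$. The same argument applies
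to $\bigcap_{q\in X}\Sigma_q$, which reduces to the theory of $\CF(X)$ by
Lemma~\ref{le:points}.
\end{proof}

\section{Recognizing finite sets using progressions}\label{se:finite}

We keep the notation of the previous section. Our aim is to single out the
finite members of $\cF_n$ by a ring formula. The following notion replaces the
chunks of \cite{DT}.

\begin{definition}
Let $\tau\in K^\times$. A \textbf{$\tau$-progression} is a set $T\in\cF_1$, with
$1\in T$ and $0\notin T$, which has the following properties for some $a\in T$.
\begin{description}[itemsep=0pt]
\item[(P1)] $T\setminus\{1\}=\tau\,(T\setminus\{a\})$.
\item[(P2)] If $T'\in\cF_1$, $1\in T'\subseteq T$ and
  $\tau\,(T'\setminus\{a\})\subseteq T'$, then $T'=T$.
\item[(P3)] There is a map $r:T^2\to T$, with graph in $\cF_3$, such that for
  all $x\in T\setminus\{a\}$ and $y\in T$,
  \[
   r(1,y)=1,\qquad
   r(\tau x,y)=\begin{cases}1&\text{if }\tau r(x,y)=y,\\
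                             \tau r(x,y)&\text{otherwise.}\end{cases}
  \]
\end{description}
\end{definition}

These conditions are first order in the pure ring $A$. If $p$ has infinite rank
and $1,\tau,\dots,\tau^n$ are distinct, then these elements form a
$\tau$-progression with $a=\tau^n$. Indeed the recursion in (P3) defines
$r(\tau^i,y)\in\{1,\dots,\tau^i\}$, and Lemma~\ref{le:allfinite} applies.

Call $\tau$ \textbf{small} if $0<\tau\leq1/10$ in the ordered case, and if
$0<|\tau|<1$ in the valued case.

\begin{lemma}\label{le:discrete}
If $\tau$ is small, then every $\tau$-progression $T$ is contained in $\cO$,
definable in $\cK$, discrete, and closed in $K^\times$.
\end{lemma}

\begin{proof}
We first note the following induction principle.
\begin{itemize}
\item[$(*)$] If $W\subseteq K$ is a cozero set with $1\in W$ and
 $\tau\,((T\cap\ov W)\setminus\{a\})\subseteq W$, then $T\subseteq\ov W$.
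\end{itemize}
Indeed, take $T'$ from Lemma~\ref{le:val}(1). Then $1\in T'$, and (P1) gives
$\tau(T'\setminus\{a\})\subseteq T\cap W\subseteq T'$. So $T'=T$ by (P2).

Put $\theta=1/2$ in the ordered case and $\theta=1$ in the valued case. For
$0<|\varepsilon|\leq|\theta|$, the disjoint union
$W=B(0,\theta)\cup B(1,\varepsilon)$ satisfies $\tau\ov W\subseteq B(0,\theta)$.
Applying $(*)$ for all such $\varepsilon$ gives
$T\subseteq\ov{B(0,\theta)}\cup\{1\}$. In particular $T\subseteq\cO$ and
$T\cap B(1,\theta)=\{1\}$.

Since balls are open and points are closed, we have
\[
 G:=\{x\in K^\times:\ov T\cap B(x,\theta x)=\{x\}\}
   =\{x\in T: T\cap B(x,\theta x)=\{x\}\}.
\]
By Lemma~\ref{le:val}(2) the set $G$ is definable in $\cK$, and we have just
seen that $1\in G$. Let $x\in G\setminus\{a\}$. The ball
$B(\tau x,\theta\tau x)=\tau B(x,\theta x)$ does not contain $1$, because
$x\in\cO$ and $\tau$ is small. By (P1) it therefore meets $T$ exactly in
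$\tau x$. Thus
\begin{equation}\label{eq:G}
 \tau\,(G\setminus\{a\})\subseteq G.
\end{equation}

We claim that for $y\neq0$ the ball $B(y,\tau y)$ meets $B(x,\tau x)$ for at
most one $x\in G$. If these two balls meet, then $|x-y|<|x|$ in the valued case.
In the ordered case $|x-y|<\tau(2|x|+|x-y|)$, so $|x-y|<\frac29|x|$. On the
other hand, distinct $x,x'\in G$ satisfy $|x-x'|\geq|\theta|\max(|x|,|x'|)$. The
claim follows from the ultrametric or the triangle inequality.

Now let $W$ be the union of the balls $B(x,\tau x)$ for $x\in G$. They are
disjoint by the claim. Define
\[
 w(y)=x\,\beta\Bigl(\frac{y-x}{\tau x}\Bigr)\ \text{ for }x\in G,\ y\in B(x,\tau x),
 \qquad w=0\ \text{ outside }W.
\]
This function is definable and takes values in $\cO$. It is continuous on
$K^\times$ by the claim, and at $0$ because $|w(y)|\leq|y/\theta|$. So $W$ is a
cozero set. By the claim again, any $y\in T\cap\ov W$ lies in
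$\ov{B(x,\tau x)}\subseteq B(x,\theta x)$ for some $x\in G$, and so equals $x$.
Hence $T\cap\ov W=G$. Now \eqref{eq:G} and $(*)$ give $T=G$. So $T$ is
definable, and the claim shows that it is discrete and closed in $K^\times$.
\end{proof}

\begin{proposition}\label{pr:finite}
Suppose that $\cK$ satisfies {\rm(Std)} and that $p$ has infinite rank. Then
there is a small $\tau$ for which every $\tau$-progression is finite.
\end{proposition}

\begin{proof}
Under (Nil), passing to a suitable even power gives a small $\tau$ with
$\tau^n\to0$. In the other cases take any small $\tau$. Let $T$ be a
$\tau$-progression, with $a$ and $r$ as in the definition. If $a=\tau^n$ with
$n\in\NN$, then $T=\{1,\dots,\tau^n\}$ by (P1), (P2) and
Lemma~\ref{le:allfinite}.

Suppose that $a\notin\tau^\NN$. Then $\tau^\NN\subseteq T$ by (P1). Also by
(P1), if $x\in T\setminus\tau^\NN$ then $x\tau^{-n}\in T\subseteq\cO$ for all
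$n$. Thus
\begin{equation}\label{eq:below}
 |x|\leq|\tau^n|\qquad\text{for all }x\in T\setminus\tau^\NN\text{ and }n\in\NN.
\end{equation}
This applies in particular to $a\neq0$. Using Lemma~\ref{le:discrete} we reach a
contradiction in each of the four cases.

(Nil). Inequality \eqref{eq:below} for $x=a$ contradicts $\tau^n\to0$.

(BFin). The set $\{x\in T:|x|\geq|a|\}$ is definable, closed, bounded and
discrete, and it contains $\tau^\NN$.

(UFin). By \eqref{eq:below}, the definable family of sets
$\{x\in T:|x|\geq|c|\}$ has the member $\{1,\dots,\tau^n\}$ for $c=\tau^n$.

(NTP$_2$). Let $R$ be the graph of $r$. As $T^3$ is discrete, $R=\ov R\cap T^3$.
So $r$ is definable in $\cK$ by Lemma~\ref{le:val}(2). Induction on $n$ gives
$r(\tau^n,\tau^q)=\tau^{n\bmod q}$ for $q\geq1$. Given $N$, choose distinct
primes $q_0,\dots,q_{N-1}\geq N$, and consider the array of formulas
\[
 r(x,\tau^{q_i})=\tau^j\qquad(0\leq i,j<N).
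\]
Any two formulas in one row are inconsistent. Any choice of one formula from
each row is consistent, by the Chinese remainder theorem. By compactness the
formula $r(x,y)=z$ has TP$_2$.
\end{proof}

\begin{theorem}\label{th:fin}
For each $n$ there is a parameter-free ring formula $\Fin_n$ with the following
property. If $\cK$ satisfies {\rm(Std)} and $p$ has infinite rank, then a full
pair $(f,g)$ satisfies $\Fin_n$ in $\CF_p(X)$ if and only if $\Val(f,g)$ is
finite.
\end{theorem}

\begin{proof}
Call $\tau\in K^\times$ \emph{free} if $\tau^{-1}$ belongs to no
$\tau$-progression. Let $\Fin_n$ express the following about $S=\Val(f,g)$: for
every free $\tau$, some member of $\cF_{1+n}$ is the graph of a map from a
subset of a $\tau$-progression onto $S$.

A root of unity $\tau$ of order $k$ is not free, since
$\{1,\dots,\tau^{k-1}\}$ is a $\tau$-progression. So a free $\tau$ has finite
progressions of every positive size. By Lemma~\ref{le:allfinite}, every finite
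$S$ satisfies $\Fin_n$. Conversely, the element $\tau$ of
Proposition~\ref{pr:finite} is free, because its progressions lie in $\cO$.
These progressions are finite, so every $S$ satisfying $\Fin_n$ is finite.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}(2)]
By Lemma~\ref{le:allfinite} and Theorem~\ref{th:fin}, the full pairs satisfying
$\Fin_n$ code exactly the finite subsets of $K^n$. This interprets $\cW(K)$ in
$\CF_p(X)$, with the residue field as field sort, by formulas independent of
$\cK$, $X$ and $p$. The other assertions follow from Lemma~\ref{le:points} and
Remark~\ref{re:W}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Consider the ring sentence which says that the members of $\cF_1$ satisfying
$\Fin_1$ include $\emptyset$ and are closed under adding one element. It holds
in $\CF_p(X)$ if $p$ has infinite rank. It fails otherwise, by
Lemma~\ref{le:val}(3). So by Lemma~\ref{le:points} we can quantify in $\CF(X)$
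over the points of infinite rank.

The parameters defining $\Lambda$ may be taken in $K$, and we represent them by
constant functions. Since the interpretation of $\cW(K)$ is uniform in $p$, a
single ring formula says that $f(p)\in\Lambda$ at all points $p$ of infinite
rank. This formula defines $\CF(X,\Lambda)$ in case (1). By continuity it also
does so in case (2) when $\Lambda$ is closed in $K$. When $\Lambda$ is closed in
$K^\times$, add the condition that $f$ is a unit.
\end{proof}

\begin{remark}\label{re:compare}
Under the hypotheses of \cite[Theorem B]{DT}, the points with arbitrarily many
germs are dense in $X$ \cite[Lemma 6.1 and Remark 6.6]{DT}. Moreover $\tau^\ZZ$
is closed in $K^\times$ for $0<|\tau|<1$, and $\ZZ$ is closed in every ordered
field. So Theorem~\ref{B}(2) gives that theorem without the predicate $\cB$.
Theorem~\ref{B}(1) also covers sets that are not closed. For example, by
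Lemma~\ref{le:rank}(4), the subrings $\CF(X,\ZZ)$ and $\CF(X,\QQ)$ are definable
whenever $\cK=\QQ_p$ and $X$ has no isolated point.
\end{remark}

\begin{remark}\label{re:needed}
Some hypothesis on $\cK$ is necessary in Theorem~\ref{A}(2). All Borel sets are
definable in $\mathcal R=(\RR,+,\times,<,\ZZ)$ \cite[37.6]{Ke}. The continuous
functions $\RR^2\to\RR$ form a Polish space, so there is a Borel map
$E:\RR\times\RR^2\to\RR$ whose sections $E(c,\cdot)$ are exactly these
functions. Let $\cK$ be an $\aleph_1$-saturated elementary extension of
$\mathcal R$. Transferring one sentence for each formula, we see that
$\CF(K^2)=\{E(c,\cdot):c\in K\}$. Hence $(\CF(K^2),\cB)$ is interpretable in
$\cK$. By saturation it interprets no countably infinite structure, although all
points of $K^2$ have infinite rank.
\end{remark}

\section{Eliminating quantifiers at a point of a curve}\label{se:stalks}

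For $k\geq0$ consider structures with sorts $H_1,\dots,H_k,R$, each carrying the
language of ordered rings, and with maps $\pi_i:H_i^2\to R$. Let $T_k$ say that
all sorts are real closed fields and that, for each $i$, there are a proper
convex subring $V_i$ of $H_i$ and a surjective ring homomorphism
$\st_i:V_i\to R$ with
\[
 \pi_i(x,y)=\st_i(x/y)\ \text{ if }y\neq0\text{ and }x/y\in V_i,
 \qquad \pi_i(x,y)=0\ \text{ otherwise.}
\]
For $y\neq0$ we have $x/y\in V_i$ if and only if $\pi_i(x,y)\neq0$ or
$\pi_i(x+y,y)\neq0$. So $V_i$ and $\st_i$ are definable without quantifiers, and
$T_k$ is a recursively axiomatized first order theory. The \textbf{stalk} of a
model is the $0$-definable ring
\[
 S_k=\{(x^0,x^1,\dots,x^k)\in R\times V_1\times\dots\times V_k:
        \st_i(x^i)=x^0\text{ for all }i\}.
\]
These are the fibre products studied in \cite{Pa}. The next proposition is a
routine variant of known results, and we prove it in the form we need. We use
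the theorem of Cherlin and Dickmann \cite{CD} that real closed fields with a
proper convex valuation ring eliminate quantifiers in the language of ordered
rings with the relation $v(x)\leq v(y)$.

\begin{proposition}\label{pr:qe}
The theory $T_k$ is complete and decidable, and it eliminates quantifiers
effectively.
\end{proposition}

\begin{proof}
Let $M,M'\models T_k$ with $M'$ being $|M|^+$-saturated. We show that an
embedding of a substructure of $M$ into $M'$ extends to $M$. On the sort $R$,
extend it to an ordered field embedding $\sigma_0:R\to R'$. The sorts $H_i$ can
then be treated separately, so we drop the index $i$. The given embedding
extends to the fraction field of its domain in $H$. It then preserves the order
and the valuation ring, and it commutes with the residue maps through
$\sigma_0$. Let $\sigma:E\to H'$ be a maximal extension with these properties to
a subfield $E$ of $H$, and put $F=\st(E\cap V)$.

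The field $E$ is real closed. Indeed, let $E^r$ be its real closure in $H$, and
extend $\sigma$ to $E^r$ as an ordered field embedding. The residue field of
$E^r$ is algebraic over $F$, so $E^r\cap V$ is the convex hull of $E\cap V$ in
$E^r$. The same holds in $H'$, so the extension preserves the valuation ring.
The induced map on residues is an ordered field embedding of an algebraic
extension of $F$ which agrees with $\sigma_0$ on $F$. It therefore agrees with
$\sigma_0$ throughout, and $E=E^r$ by maximality.

Next, $F=R$. Otherwise take $c\in R\setminus F$, which is transcendental over
the real closed field $F$. Choose $b\in V$ and $b'\in V'$ with residues $c$ and
$\sigma_0(c)$. Every non-zero polynomial over $E$ has the form $eP$, where
$e\in E^\times$ and $P$ has coefficients in $E\cap V$ and non-zero reduction
$\tilde P$. Then $P(b)$ and $(\sigma P)(b')$ are units with residues
$\tilde P(c)$ and $\sigma_0(\tilde P(c))$, and a unit has the sign of its
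residue. So $b\mapsto b'$ extends $\sigma$ to $E(b)$ with the required
properties, a contradiction.

By \cite{CD} and saturation, $\sigma$ extends to an embedding of ordered valued
fields $H\to H'$. This embedding commutes with the residue maps, since every
element of $V$ has the same residue as some element of $E\cap V$. Quantifier
elimination follows. All models share the substructure $(\ZZ,\dots,\ZZ,\QQ)$, so
$T_k$ is complete. Decidability and effectivity follow by enumerating proofs.
\end{proof}

For $a\in S_k^n$ we write $a^0\in R^n$ and $a^i\in H_i^n$ for its components.

\begin{lemma}\label{le:generic}
From a formula $\psi(x_1,\dots,x_n)$ of $T_k$, whose free variables range over
$S_k$, one can compute a finite set $\cP\subseteq\ZZ[X_1,\dots,X_n]$ and a
formula $\psi^\circ$ of ordered rings with the following property. Let
$M\models T_k$ and $a\in S_k^n$. If each $P\in\cP$ has the same sign at
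$a^0,a^1,\dots,a^k$, then
\[
 M\models\psi(a)\iff R\models\psi^\circ(a^0).
\]
\end{lemma}

\begin{proof}
We may assume that $\psi$ is quantifier-free. Its terms of sort $H_i$ are
integer polynomials in $x^i$; let $\cP$ consist of all of them. Obtain
$\psi^\circ$ by replacing each $x^i$ by $x^0$ and each $\pi_i$ by division, with
the convention $z/0=0$. Atomic formulas of sort $H_i$ keep their truth value by
hypothesis. Let $P,Q\in\cP$. If $Q(a^0)=0$, then $Q(a^i)=0$. Otherwise $Q(a^i)$
is a unit of $V_i$. In both cases $\pi_i(P(a^i),Q(a^i))=P(a^0)/Q(a^0)$, so
atomic formulas of sort $R$ keep their truth value as well.
\end{proof}

\section{Deciding formulas using truth sets}\label{se:curves}

From now on $\cK$ is an $o$-minimal expansion of an ordered field, so $K$ is
real closed. The predicate $\cB$ adds nothing here, as $f\in\cB$ if and only if
$1-f^2$ is a square. We use monotonicity, uniform finiteness, cell decomposition
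and triangulation as in \cite{vdD}. We do not assume $\dim X\leq1$, because
Theorem~\ref{C} also concerns sets of mixed dimension.

After a definable homeomorphism, $X$ is a union of open simplices of a finite
simplicial complex. The set $Y=\{x\in X:\dim(X,x)\geq2\}$ is closed in $X$. Its
complement consists of vertices and open segments. These segments are open in
$X$, and we call them \textbf{arcs}. The \textbf{nodes} are the vertices in
$X\setminus Y$ and, if it is non-empty, the set $Y$ regarded as a single object.
Let $I$ be the set of all nodes and all points of arcs. We identify $I$ with a
subset of $K$, by sending the $j$-th arc affinely onto $(2j,2j+1)$ and the nodes
to $-1,-2,\dots$

A point of an arc has two \textbf{branches}, left and right, both based at that
point. A branch at a node is an end of an arc whose endpoint belongs to that
node; it is based at this endpoint. An end of an arc whose endpoint is not in
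$X$ is not a branch. A function on $X$ is continuous if and only if it is
continuous on $Y$ and on each arc, and tends along every branch at a node to its
value at the base point. When $\dim X\leq1$, we call the finite incidence data
of arcs, nodes and branches the \textbf{graph} of $X$.

Let $H$ be the real closed field of germs at $0^+$ of definable functions. The
bounded germs form a proper convex subring, which the limit maps onto $K$. To
$t\in I\setminus\{Y\}$ with $k$ branches we attach the resulting model
$M_t=(H,\dots,H,K)$ of $T_k$, with stalk $S_t$. Suppose that $Y$ has $k$
branches, based at $y_1,\dots,y_k$. We let $M_Y$ be the same model of $T_k$ with
an extra sort for the ring $\CF(Y)$ and with the evaluation maps at the $y_i$.
Its stalk $S_Y$ is the ring of tuples $(x^0,\dots,x^k)$ with $x^0\in\CF(Y)$,
$x^i\in V_i$ and $\st_i(x^i)=x^0(y_i)$.

For each $t\in I$ there is a ring homomorphism $\CF(X)\to S_t$, $f\mapsto f_t$.
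It records the value of $f$ at $t$ (its restriction to $Y$, if $t=Y$) and its
germs along the branches at $t$, each parametrized by the distance from its base
point.

\begin{definition}
A \textbf{local formula} $\psi(x_1,\dots,x_n)$ consists of one formula of $T_2$,
used at all points of arcs, and one formula in the language of $M_t$ for each
node $t$. The free variables range over the stalks. The \textbf{truth set} of
$\psi$ at $f\in\CF(X)^n$ is
\[
 \tv{\psi(f)}=\{t\in I: M_t\models\psi(f_t)\}.
\]
\end{definition}

\begin{lemma}\label{le:truth}
The set $\tv{\psi(f)}\setminus\{Y\}$ is defined in $\cK$ by a formula which
depends only on $\psi$ and on the formulas defining $f$ and the triangulated set
$X$, with the same parameters. In particular $\tv{\psi(f)}$ is a finite union of
points and intervals.
\end{lemma}

\begin{proof}
By Proposition~\ref{pr:qe} we may take $\psi$ quantifier-free at every
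$t\neq Y$. The sign of a germ along a branch, and the limit of a quotient of two
such germs, are first order definable uniformly in $t$ and in the parameters.
\end{proof}

Let $\cI$ be the two-sorted structure whose sorts are $I$ and the family of
finite unions of points and intervals in $I$. It carries $<$, $\in$, and names
for the arcs and the nodes. Given sets $U_1,\dots,U_r$ of $\cI$, list the
boundary points in $K$ of $I,U_1,\dots,U_r$ as $t_1<\dots<t_N$. The
\textbf{pattern} of $(U_1,\dots,U_r)$ is the finite word which records, for each
of $\{t_1\},(t_1,t_2),\{t_2\},\dots,\{t_N\}$, the arcs, nodes and sets $U_i$
containing it.

\begin{lemma}\label{le:pattern}
Whether $\cI\models\Phi(U_1,\dots,U_r)$ depends only on the formula $\Phi$ and
the pattern, and not on $\cK$. It can be decided from these data.
\end{lemma}

\begin{proof}
Every set of $\cI$ has the form $E_0\cup\bigcup_{t\in E_1}(t,t^+)$, where
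$E_0,E_1\subseteq E$ are finite sets and $t^+$ is the successor of $t$ in $E$.
So the statement translates effectively into a formula about $t_1<\dots<t_N$ in
the weak monadic second order logic of $(K,<)$, which quantifies over points and
finite sets. An order isomorphism between finite subsets of two dense orders
without endpoints extends to any larger finite subset on either side. By back
and forth, the translated formula holds if and only if it holds of some
increasing $N$-tuple in $(\QQ,<)$. The weak monadic second order theory of
$(\QQ,<)$ is decidable \cite{La,Ra}.
\end{proof}

\begin{theorem}\label{th:FV}
For every ring formula $\varphi(x_1,\dots,x_n)$ there are local formulas
$\psi_1,\dots,\psi_r$ and a formula $\Phi$ of $\cI$ such that, for all
$f\in\CF(X)^n$,
\[
 \CF(X)\models\varphi(f)\iff
 \cI\models\Phi\bigl(\tv{\psi_1(f)},\dots,\tv{\psi_r(f)}\bigr).
\]
If $\dim X\leq1$, then $\Phi$ and the $\psi_i$ can be computed from $\varphi$
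and the graph of $X$, independently of $\cK$.
\end{theorem}

\begin{proof}
We use induction on $\varphi$. An equation $P(f)=0$ holds if and only if its
truth set is $I$, and Boolean combinations present no difficulty. So assume that
$\Phi$ and $\psi_1(x,y),\dots,\psi_r(x,y)$ work for $\varphi(x,y)$, where
$x=(x_1,\dots,x_n)$. We treat $\exists y\,\varphi(x,y)$.

\smallskip\noindent\emph{Cells.}
Apply Lemma~\ref{le:generic} to the $T_2$-formula of each $\psi_i$, obtaining
$\cP_i$ and $\psi_i^\circ$. Take a decomposition of $K^{n+1}$ into cells,
$0$-definable in the ordered field $K$, such that on each cell the polynomials
of all $\cP_i$ have constant sign and all $\psi_i^\circ$ have constant truth
value. Each cell $D$ is a graph or a band over its projection to $K^n$. So $D$
has convex fibres, and it contains the graph of a continuous semi-algebraic
function $s_D$ defined on that projection. All these requirements are first
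order. By Tarski's theorem, suitable defining formulas can be found by search,
and they work in every real closed field.

\smallskip\noindent\emph{Colours.}
Let $t\in I$ and $a\in S_t^{n+1}$. The \emph{colour} of $a$ consists of the
following data:
\begin{itemize}[itemsep=0pt]
\item the truth values of $\psi_1(a),\dots,\psi_r(a)$ in $M_t$;
\item for each branch $b$ at $t$, the cell $D^b$ whose defining formula holds of
  $a^b\in H^{n+1}$;
\item the name of $t$ if $t$ is a node, and the cell $D^0$ containing $a^0$ if
  $t$ lies on an arc.
\end{itemize}
There are finitely many formally possible colours $c$, and each is expressed by
a local formula $\chi_c(x,y)$. Call a colour \emph{$D$-regular} if it is a
colour for points of arcs and its three cells all equal $D$. By
Lemma~\ref{le:generic} and the choice of the cells:
\begin{itemize}
\item[$(\dagger)$] For each cell $D$, at most one $D$-regular colour is the
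 colour of some tuple.
\end{itemize}

\noindent\emph{Claim.}
Let $f\in\CF(X)^n$, and let $(U_c)_c$ be a partition of $I$ into sets of $\cI$,
possibly empty, indexed by the colours. Write $c(t)$ for the index of the set
containing $t$. There is $g\in\CF(X)$ with $U_c=\tv{\chi_c(f,g)}$ for all $c$ if
and only if the following conditions hold.
\begin{description}[itemsep=0pt]
\item[(R1)] $U_c\subseteq\tv{\exists y\,\chi_c(f,y)}$ for all $c$, where $y$
  ranges over the stalk.
\item[(R2)] For every $t\in I$ and every branch $b$ at $t$, if $D$ is the cell
  which $c(t)$ assigns to $b$, then $c(t')$ is $D$-regular for all $t'$ on $b$
  sufficiently close to its base point.
\end{description}

\noindent\emph{Proof of the claim.}
If $g$ exists, then $g_t$ witnesses (R1) at $t$. Moreover $(f,g)$ maps an
initial open segment of $b$ into $D$, which gives (R2).

Conversely, assume (R1) and (R2). Let $\Sigma\subseteq I$ be the finite set
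consisting of the nodes and the boundary points in $I$ of the sets $U_c$. By
(R1), choose for each $t\in\Sigma$ an element $\gamma_t\in S_t$ such that
$(f_t,\gamma_t)$ has colour $c(t)$. Define $g$ at $t$, or on $Y$ if $t=Y$, to be
$\gamma_t^0$.

The set $I\setminus\Sigma$ is a finite disjoint union of maximal open intervals.
Let $J$ be one of them. On $J$ the colour $c(t)$ has a constant value $c_J$. By
(R2) at a point of $J$, this colour is $D$-regular for some cell $D$. By (R1),
$f$ maps $J$ into the projection of $D$. So $s_D\circ f$ is a continuous
definable function on $J$.

Suppose that an end of $J$ is a branch $b$ at some $t\in\Sigma$. By (R2), the
cell which $c(t)$ assigns to $b$ is $D$. Hence $\gamma_t^b$ is represented by a
continuous definable function $u_b$ on an end segment $J_b$ of $J$, with
$(f,u_b)\in D$ throughout $J_b$. If both ends of $J$ are branches, take the two
segments disjoint. Choose a continuous piecewise linear function
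$\lambda_b:J_b\to[0,1]$ which is $1$ near the base point of $b$ and $0$ near the
other end of $J_b$. Put
\[
 g=\lambda_bu_b+(1-\lambda_b)(s_D\circ f)\ \text{ on each }J_b,
 \qquad g=s_D\circ f\ \text{ on the rest of }J.
\]
Then $g$ is continuous and definable on $J$. Since the fibres of $D$ are convex,
$(f,g)$ maps $J$ into $D$.

This defines $g$ on all of $X$. Along each branch $b$ at $t\in\Sigma$, the germ
of $g$ is $\gamma_t^b$. Since $\gamma_t\in S_t$, this germ tends to the value of
$g$ at the base point. So $g\in\CF(X)$, and $g_t=\gamma_t$ for $t\in\Sigma$,
where the colour is thus as prescribed. For $t\in J$ the colour of $(f_t,g_t)$
is $D$-regular. So is $c_J$, which by (R1) is the colour of some tuple. By
$(\dagger)$ the two colours coincide. This proves the claim.

\smallskip
Each $\tv{\psi_i(f,g)}$ is the union of the sets $\tv{\chi_c(f,g)}$ over the
colours $c$ which declare $\psi_i$ true. Hence $\exists y\,\varphi(f,y)$ holds
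if and only if some partition $(U_c)_c$ satisfies (R1) and (R2) and makes $\Phi$
true of the corresponding unions. This is a formula of $\cI$ applied to the
truth sets $\tv{\exists y\,\chi_c(f,y)}$. When $Y=\emptyset$, each step of the
construction is effective and uses only the graph of $X$.
\end{proof}

\begin{corollary}\label{co:dec}
If $\dim X\leq1$, then the theory of $\CF(X)$ is decidable and depends only on
the graph of $X$. The ring $\CF(X)$ does not interpret the ring $\ZZ$, even with
parameters.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{th:FV} to a sentence. The $\psi_i$ then consist of sentences
of the complete decidable theories $T_k$. So their truth sets are computable
unions of arcs and nodes, independent of $\cK$, and Lemma~\ref{le:pattern}
decides $\Phi$.

Suppose that some formulas interpret $\ZZ$, and hence $\NN$, for some value of
their parameters. Consider all values of the parameters for which they interpret
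a model of Robinson's finitely axiomatized arithmetic $Q$. The sentences true in
all these models form a consistent decidable extension of $Q$. This contradicts
the essential undecidability of $Q$ \cite{TMR}.
\end{proof}

The next statement fails in dimension $2$, by
\cite[Corollary 5.7 and Remark 5.8]{DT}.

\begin{corollary}
Let $\dim X\leq1$, and let $\cK'$ be an $o$-minimal expansion of an elementary
extension of $\cK$. Let $X'$ be the extension of $X$ to $\cK'$, and form
$\CF(X')$ in $\cK'$. Then the natural map $\CF(X)\to\CF(X')$ is an elementary
embedding.
\end{corollary}

\begin{proof}
The sets $X$ and $X'$ have the same graph, so Theorem~\ref{th:FV} gives the same
formulas for both. By Lemma~\ref{le:truth}, the truth sets of a tuple $f$ and of
its extension are defined by the same formulas of $\cK$. They therefore have the
same pattern, and Lemma~\ref{le:pattern} applies.
\end{proof}

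For instance, the continuous semi-algebraic functions $\RR\to\RR$ form an
elementary subring of the ring of continuous functions $\RR\to\RR$ definable in
$\RR_{\rm an,exp}$, and both rings are decidable.

\begin{corollary}\label{co:pure}
Let $X$ have any dimension, let $p\in X$ satisfy $\dim(X,p)\leq1$, and let
$\Lambda\subseteq K$. If $\{f:f(p)\in\Lambda\}$ is definable in $\CF(X)$, then
$\Lambda$ is a finite union of points and intervals.
\end{corollary}

\begin{proof}
Let $\varphi(x,a)$ define this set, with parameters $a$ from $\CF(X)$, and take
$\Phi$ and the $\psi_i$ from Theorem~\ref{th:FV}. Since $Y$ is closed in $X$ and
$p\notin Y$, there is $h\in\CF(X)$ with $h(p)=1$ which vanishes on a
neighborhood of $Y$. For $z\in K$ we have $z\in\Lambda$ if and only if
$\varphi(zh,a)$ holds.

If $Y\neq\emptyset$, then $(zh)_Y=0$ for all $z$, so whether $Y$ belongs to
$\tv{\psi_i(zh,a)}$ does not depend on $z$. By Lemma~\ref{le:truth} these truth
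sets therefore form families definable in $\cK$, with parameter $z$. By uniform
finiteness only finitely many patterns occur, and each occurs on a definable set
of values of $z$. By Lemma~\ref{le:pattern}, $\Lambda$ is a union of some of
these sets. So it is definable in the $o$-minimal structure $\cK$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
The structure $\cK$ satisfies (BFin), and points of local dimension $\geq2$ have
infinite rank by Lemma~\ref{le:rank}(3). So Theorems~\ref{A} and~\ref{B} give
the first assertion of (1) and the ``if'' parts of (2) and (3). The rest of (1)
is Corollary~\ref{co:dec}.

Let $\Lambda$ be $\ZZ$ or $\tau^\ZZ$. This set is infinite and discrete, so
Corollary~\ref{co:pure} gives the ``only if'' part of (2). Finally,
$f(p)\in\Lambda$ holds if and only if $f$ agrees at $p$ with some member of
$\CF(X,\Lambda)$. By Lemma~\ref{le:points}, if $\CF(X,\Lambda)$ is definable
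then so is $\{f:f(p)\in\Lambda\}$, for every $p\in X$. Hence the ``only if''
part of (3) follows from that of (2).
\end{proof}

\end{document}
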